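\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\DeclareMathOperator*{\avg}{avg}
\newcommand{\Ser}{A_{n}^{(\mathbf{q};\mathbf{s})}}
\newcommand{\Pairs}{\mathcal{P}_{n}^{(\mathbf{q};\mathbf{s})}}

\begin{document}

\title{Enumeration of Tree-like Maps by Removing Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Chan's formula for the genus
series of tree-like maps, which extends the Harer-Zagier and
Goulden-Slofstra formulas to any number of vertices. One eigenvalue
calculation shows that a leaf of the tree can be replaced by a signed
average of permutations at its neighbour, and the formula follows by
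induction. The proof needs only linear algebra and the binomial theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge1$ and write $[n]=\{1,\dots,n\}$. Let $\mathbf{q}=(q_i)$ and
$\mathbf{s}=(s_{i,k})$ be families of non-negative integers, indexed by
$i\in[n]$ and by unordered pairs of distinct $i,k\in[n]$. Put
$s_i=\sum_{k\ne i}s_{i,k}$ and $p_i=2q_i+s_i$, and assume that every $p_i$
is positive. The \emph{support graph} $G$ has vertex set $[n]$, and has an
edge $e=\{i,k\}$ whenever $s_e=s_{i,k}$ is positive. The degree of $i$ in
$G$ is denoted by $\delta_i$.

Take disjoint sets $H_1,\dots,H_n$ with $|H_i|=p_i$, and let $H$ be their
union. A \emph{pairing} of $H$ is an involution without fixed points. Let
$\Pairs$ consist of the pairings with $q_i$ pairs inside $H_i$ and
$s_{i,k}$ pairs joining $H_i$ to $H_k$, for all $i$ and $k\neq i$. Fix a
permutation $\gamma_0$ of $H$ that acts as a single cycle on each $H_i$.
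Writing $c(\sigma)$ for the number of cycles of a permutation $\sigma$, we
set
\[
\Ser(x)=\sum_{\mu\in\Pairs}x^{c(\mu\gamma_0^{-1})}.
\]
Our aim is a new proof of the main theorem of \cite{Chan}.

\begin{thm}[Chan \cite{Chan}]\label{thm:main}
If $G$ is a tree, then for every integer $K\ge1$,
\[
\Ser(K)=\sum_{\mathbf{t}=\mathbf{0}}^{\mathbf{q}}\prod_{i=1}^{n}
\frac{(2q_i+s_i)!}{2^{t_i}t_i!\,(s_i+q_i-t_i)!}\cdot
v_{n,K;\mathbf{q}-\mathbf{t}+\mathbf{1}}^{(\mathbf{s})},
\]
where
\[
v_{n,K;\mathbf{R}}^{(\mathbf{s})}=\sum_{(A_e)}\;
\prod_{e}\frac{(K-A_e-1)!}{(K+s_e-A_e-1)!}\;
\prod_{i=1}^{n}\frac{(K+s_i-A_i-\delta_i)!\,(R_i-1+s_i)!}
{(R_i-1)!\,(K-R_i-A_i)!\,(R_i+s_i-\delta_i)!}.
\]
For fixed $n$, $\mathbf{q}$, $\mathbf{s}$, each of the numbers
$v_{n,K;\mathbf{q}-\mathbf{t}+\mathbf{1}}^{(\mathbf{s})}$, and hence the
whole expression, is given by a polynomial in $K$.
\end{thm}

Here $e$ runs over the edges of $G$, the sum is over integers
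$0\le A_e\le\min(s_e,K)-1$, and $A_i=\sum_{e\ni i}A_e$. As usual,
$1/m!=0$ for negative integers $m$.

If the elements of $H_i$ are viewed as the half-edges around vertex $i$,
then $\mu$ is a map with $q_i$ loops at $i$ and $s_e$ parallel edges along
$e$, and its faces are the cycles of $\mu\gamma_0^{-1}$; see \cite{LZ}.
The series therefore records the genus distribution of these maps. For one
vertex with $q$ loops, Theorem~\ref{thm:main} is the formula
\[
A_1^{(q)}(x)=(2q-1)!!\sum_{k\ge1}2^{k-1}\binom{q}{k-1}\binom{x}{k}
\]
of Harer and Zagier \cite{HZ}. The two-vertex series was found by Goulden
and Slofstra \cite{GS}, who encoded the maps by paired arrays. Chan's proof,
the only earlier proof of the general case that we know, starts from their
bijections and from a count of arrowed arrays established in \cite{Chan2}.
It continues with the enumeration of further families of arrays, a
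${}_3F_2$ transformation, a bijection that removes a row, and
Chu-Vandermonde summations.

We also induct on the leaves of $G$, but we work with the permutations
themselves and use none of these results. The point is to allow an
arbitrary permutation in place of the loops at each vertex. The enlarged
problem is closed under removing a leaf, and its answer
(Theorem~\ref{thm:tree}) has one factor for each vertex and one for each
edge. Theorem~\ref{thm:main} is that answer with the binomial coefficients
written as factorials.

The facts in Section~\ref{sec:hooks} are classical, and we prove them to
keep the argument complete. Lemma~\ref{lem:eigen} is the hook case of the
content formula of Jucys \cite{Jucys}. The treatment of hook characters
through exterior powers can be found in Zagier's appendix to \cite{LZ}.
Corollary~\ref{cor:hooks}(a) is a formula of Stanley
\cite[Section~3]{Stanley}, whose shift operator notation we adapt; see also
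Zagier \cite{Zagier}. Campion Loth et al.\ \cite{CHMMS} applied Stanley's
formula to stars with multiple edges and to the addition of one vertex to
an embedded graph, which is the idea of the first half of the proof of
Lemma~\ref{lem:leaf}. Our contribution is to turn the result back into an
average of face counts on the smaller tree, so that the step can be
repeated. The division by eigenvalues that does this is familiar from the
Weingarten calculus \cite{CS}.

\section{Hook Coefficients of Permutations}\label{sec:hooks}

\begin{conv}
Permutations are composed from right to left. A product of permutations of
different sets acts on the union of those sets, each factor being extended
by the identity. Fixed points count as cycles. A \emph{full cycle} is a
permutation with exactly one cycle, and $\avg$ denotes a uniform average.
We compute in $\mathbb{Q}(x)$, and $E$ is the shift $Ef(x)=f(x+1)$, so that
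$(E-1)\binom{x}{r+1}=\binom{x}{r}$ for $r\ge0$.
\end{conv}

\begin{defn}
For a permutation $\sigma$ of an $m$-set, let
$D_\sigma(z)=\prod_C(z^{|C|}-1)$, where $C$ runs over the cycles of
$\sigma$. For $m\ge1$, the \emph{hook coefficients} $\chi_b(\sigma)$ are
defined by
\[
D_\sigma(z)=(z-1)\sum_{b=0}^{m-1}\chi_b(\sigma)z^b.
\]
\end{defn}

The hook coefficients depend only on the cycle type. Up to sign they are the
characters of hook shape, although we need no character theory. If $\sigma$
and $\tau$ are permutations of disjoint sets, then
$D_{\sigma\tau}=D_\sigma D_\tau$. The definition also gives
\begin{equation}\label{eq:pascal}
D_\sigma(E)\binom{x}{r+1}=\sum_{b=0}^{m-1}\chi_b(\sigma)\binom{x+b}{r}.
\end{equation}

\begin{lem}\label{lem:eigen}
For $\sigma\in S_m$ and $0\le b\le m-1$,
\[
\avg_{\rho\in S_m}\chi_b(\rho)\,x^{c(\rho\sigma)}
=\binom{x+b}{m}\chi_b(\sigma).
\]
\end{lem}

\begin{proof}
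Let $V$ be the vector space generated by $u_1,\dots,u_m$ with the single
relation $u_1+\dots+u_m=0$, and let $S_m$ permute the generators. The
characteristic polynomial of $\sigma$ on $V$ is $D_\sigma(z)/(z-1)$. Hence
$(-1)^{m-1-b}\chi_b(\sigma)$ is the trace of $\sigma$ on
$W=\bigwedge^{m-1-b}V$.

Every element of $S_k$ arises uniquely from some $\tau\in S_{k-1}$, either
by adding $k$ as a fixed point or as $\tau\cdot(j\;k)$ with $j<k$, which
inserts $k$ into an existing cycle. So in the group algebra,
\[
\Omega:=\sum_{\tau\in S_m}x^{c(\tau)}\tau=(x+J_1)\cdots(x+J_m),
\qquad J_k=\sum_{j<k}(j\;k).
\]
Consider $w=u_{b+2}\wedge\dots\wedge u_m\in W$. For $k\le b+1$, every term
of $J_k$ fixes $w$, so $J_kw=(k-1)w$. For $k\ge b+2$, the terms with
$j\le b+1$ together replace $u_k$ by
$u_1+\dots+u_{b+1}=-(u_{b+2}+\dots+u_m)$, giving $-w$, and each of the
other $k-b-2$ terms also gives $-w$. So $J_kw=(b+1-k)w$ in this case, and
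\[
\Omega w=(x+b)(x+b-1)\cdots(x+b-m+1)\,w=m!\binom{x+b}{m}w.
\]
As $\Omega$ is central and the images of $w$ under $S_m$ span $W$, it acts
on all of $W$ by this scalar. Taking the trace of $\Omega\sigma^{-1}$ gives
\[
\sum_{\tau\in S_m}x^{c(\tau)}\chi_b(\tau\sigma^{-1})
=m!\binom{x+b}{m}\chi_b(\sigma^{-1}).
\]
Now put $\tau=\rho\sigma$ and use $\chi_b(\sigma^{-1})=\chi_b(\sigma)$.
\end{proof}

\begin{cor}\label{cor:hooks}
Let $\sigma\in S_m$ and $0\le b\le m-1$, and let $\gamma$ run over the full
cycles in $S_m$. Then
\[
\textup{(a)}\quad\avg_\gamma x^{c(\sigma\gamma)}=D_\sigma(E)\binom{x}{m+1},
\qquad\qquad
\textup{(b)}\quad\avg_{\rho\in S_m}\chi_b(\rho)D_\rho(z)=z^b(z-1).
\]
\end{cor}

\begin{proof}
At $z=1$, the polynomial $D_\rho(z)/(z-1)$ equals $m$ if $\rho$ is a full
cycle and $0$ otherwise. Full cycles make up a fraction $1/m$ of $S_m$, so
every function $f$ on $S_m$ satisfies
\begin{equation}\label{eq:full}
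\sum_{d=0}^{m-1}\avg_{\rho\in S_m}\chi_d(\rho)f(\rho)=\avg_\gamma f(\gamma).
\end{equation}
Taking $f(\rho)=x^{c(\sigma\rho)}=x^{c(\rho\sigma)}$ gives (a), by
Lemma~\ref{lem:eigen} and \eqref{eq:pascal}.

For (b), let $N_{b,d}=\avg_\rho\chi_b(\rho)\chi_d(\rho)$. Average
$\chi_b(\rho)\chi_d(\tau)x^{c(\rho\tau)}$ over $\rho,\tau\in S_m$ in the two
possible orders. Lemma~\ref{lem:eigen} gives
$\binom{x+b}{m}N_{b,d}=\binom{x+d}{m}N_{b,d}$, so $N_{b,d}=0$ for $d\ne b$.
Since $D_\gamma(z)=z^m-1$, we have $\chi_b(\gamma)=1$, and \eqref{eq:full}
with $f=\chi_b$ gives $N_{b,b}=1$. This proves (b).
\end{proof}

\section{Enumeration of Tree-like Permutations}\label{sec:tree}

In this section $G$ is a tree on $[n]$ with a positive integer $s_e$ on
each edge, and $H_1,\dots,H_n$ are disjoint sets of any positive sizes
$p_1,\dots,p_n$.

\begin{defn}
A permutation $\mu$ of $H=H_1\cup\dots\cup H_n$ is \emph{tree-like} if, for
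each edge $e=\{i,k\}$, exactly $s_e$ of its cycles are transpositions
joining $H_i$ to $H_k$, and each of its remaining cycles lies within a
single $H_i$. The cycles within $H_i$ form a permutation $\nu_i$ of a
(possibly empty) subset of $H_i$, called the \emph{inner part} at $i$. We
put
\[
F_\mu(x)=\avg_{\gamma_1,\dots,\gamma_n}x^{c(\mu\gamma_1\cdots\gamma_n)},
\]
where $\gamma_i$ runs over the full cycles of $H_i$.
\end{defn}

The next lemma removes a leaf. In its application, $Y$ is the set at the
leaf and $U$ is the rest of $H$.

\begin{lem}\label{lem:leaf}
Let $U$ and $Y$ be disjoint finite sets with $|Y|=p$. Let $\pi$ be a product
of $s\ge1$ disjoint transpositions matching $B\subseteq U$ with
$B'\subseteq Y$. Let $\alpha$ be a permutation of $U$ and $\nu$ a
permutation of $Y\setminus B'$. Then, with $\gamma$ running over the full
cycles of $Y$,
\[
\avg_\gamma x^{c(\pi\nu\gamma\alpha)}
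=\sum_{b=0}^{s-1}\frac{D_\nu(E)\binom{x+b}{p}}{\binom{x+b}{s}}\;
\avg_{\rho\in S_B}\chi_b(\rho)\,x^{c(\rho\alpha)}.
\]
\end{lem}

\begin{proof}
The points of $U\setminus B$ are fixed by $\pi\nu\gamma$ and by $\rho$. So
erasing them from the cycle notation of $\alpha$ has the effect of erasing
them from the cycle notations of $\pi\nu\gamma\alpha$ and $\rho\alpha$. The
cycles that disappear are, in both products, the cycles of $\alpha$ that
miss $B$. Both sides are thereby divided by the same power of $x$, and we
may assume that $U=B$.

Let $\alpha'$ be the copy $\pi\alpha\pi$ of $\alpha$ on $B'$. The
permutation $\pi\nu\gamma\alpha$ maps $B$ into $B'$, so all its cycles meet
$Y$. It sends $y\in Y$ to $\nu\gamma(y)\in Y$ if $\gamma(y)\notin B'$.
Otherwise it sends $y$ to $\pi\gamma(y)\in B$, and that point to
$\alpha'\gamma(y)\in Y$. Erasing $B$ from its cycles therefore leaves the
permutation $\nu\alpha'\gamma$ of $Y$, and
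$c(\pi\nu\gamma\alpha)=c(\nu\alpha'\gamma)$. By
Corollary~\ref{cor:hooks}(a) and \eqref{eq:pascal},
\[
\avg_\gamma x^{c(\pi\nu\gamma\alpha)}
=D_\nu(E)D_\alpha(E)\binom{x}{p+1}
=\sum_{b=0}^{s-1}\chi_b(\alpha)\,D_\nu(E)\binom{x+b}{p}.
\]
Finally, substitute
$\chi_b(\alpha)=\binom{x+b}{s}^{-1}\avg_{\rho}\chi_b(\rho)x^{c(\rho\alpha)}$
from Lemma~\ref{lem:eigen}.
\end{proof}

\begin{thm}\label{thm:tree}
If $\mu$ is tree-like with inner parts $\nu_1,\dots,\nu_n$, then
\[
F_\mu(x)=\sum_{\mathbf{b}}\;\prod_e\binom{x+b_e}{s_e}^{-1}\;
\prod_{i=1}^n\left[D_{\nu_i}(E)\binom{x+b_i}{p_i+1-\delta_i}\right],
\]
where $\mathbf{b}=(b_e)$ runs over the integers $0\le b_e\le s_e-1$, and
$b_i=\sum_{e\ni i}b_e$.
\end{thm}

\begin{proof}
For $n=1$ this is Corollary~\ref{cor:hooks}(a). For $n\ge2$, relabel so
that $n$ is a leaf, lying on the edge $e=\{k,n\}$. Let $\pi$ be the product
of the $s_e$ transpositions of $\mu$ along $e$, and let $B$ be the set of
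their points in $H_k$. Then $\mu=\pi\nu_n\mu'$, where $\mu'$ is a
permutation of $U=H\setminus H_n$ that fixes every point of $B$. Since
$\gamma_n$ commutes with the permutations of $U$,
\[
\mu\gamma_1\cdots\gamma_n=\pi\nu_n\gamma_n\alpha,
\qquad\alpha=\mu'\gamma_1\cdots\gamma_{n-1}.
\]
For $\rho\in S_B$, the permutation $\rho\mu'$ of $U$ is tree-like for
$G-n$. Its inner part at $k$ is the disjoint product $\nu_k\rho$, and its
other inner parts are those of $\mu$. Applying Lemma~\ref{lem:leaf} and
then averaging over $\gamma_1,\dots,\gamma_{n-1}$, we get
\[
F_\mu(x)=\sum_{b_e=0}^{s_e-1}
\frac{D_{\nu_n}(E)\binom{x+b_e}{p_n}}{\binom{x+b_e}{s_e}}\;
\avg_{\rho\in S_B}\chi_{b_e}(\rho)F_{\rho\mu'}(x).
\]
The fraction supplies the required factors for the vertex $n$ and the edge
$e$. Expand $F_{\rho\mu'}$ by the inductive hypothesis. In each term only
the factor at $k$ depends on $\rho$, and it equals
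\[
D_{\nu_k}(E)D_\rho(E)\binom{x+b_k-b_e}{p_k+2-\delta_k},
\]
with $b_k$ and $\delta_k$ computed in $G$. By Corollary~\ref{cor:hooks}(b),
averaging against $\chi_{b_e}(\rho)$ replaces $D_\rho(E)$ by
$E^{b_e}(E-1)$. The factor becomes
$D_{\nu_k}(E)\binom{x+b_k}{p_k+1-\delta_k}$, which completes the induction.
\end{proof}

For example, take a path on four vertices with every edge doubled and no
loops. The theorem gives
\[
F_\mu(x)=\sum_{b,b',b''\in\{0,1\}}
\binom{x+b+b'}{3}\binom{x+b'+b''}{3}\binom{x+b'}{2}^{-1}
=\frac{16x^4+20x^2}{36},
\]
so $16$ of the $36$ embeddings are planar and the other $20$ have genus
one.

\section{Enumeration of Tree-like Maps}\label{sec:maps}

It remains to specialize Theorem~\ref{thm:tree} to pairings.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $S_{H_1}\times\dots\times S_{H_n}$ acts by conjugation,
transitively on $\Pairs$ and transitively on the products
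$\gamma_1\cdots\gamma_n$ of full cycles, one of which is $\gamma_0^{-1}$.
Averaging first over these products, we obtain
$\Ser(x)=|\Pairs|\,F_\mu(x)$ for any $\mu\in\Pairs$. The stabilizer of $\mu$
permutes the pairs of each kind and may flip each pair inside an $H_i$, so
\[
|\Pairs|=\prod_{i=1}^n\frac{p_i!}{2^{q_i}q_i!}\;\prod_e\frac{1}{s_e!}.
\]
The inner part $\nu_i$ consists of $q_i$ transpositions. Writing
$E^2-1=(E-1)((E-1)+2)$, we have
\[
D_{\nu_i}(E)=(E^2-1)^{q_i}
=\sum_{t_i=0}^{q_i}\binom{q_i}{t_i}2^{q_i-t_i}(E-1)^{q_i+t_i}.
\]
Put $R_i=q_i-t_i+1$. The operator $(E-1)^{q_i+t_i}$ lowers the index
$p_i+1-\delta_i$ to $R_i+s_i-\delta_i$, so Theorem~\ref{thm:tree} gives
\begin{equation}\label{eq:series}
\Ser(x)=\sum_{\mathbf{t}=\mathbf{0}}^{\mathbf{q}}
\prod_{i=1}^n\frac{p_i!}{2^{t_i}t_i!\,(q_i-t_i)!}
\sum_{\mathbf{b}}T_{\mathbf{b},\mathbf{R}}(x),
\qquad
T_{\mathbf{b},\mathbf{R}}(x)=
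\frac{\prod_i\binom{x+b_i}{R_i+s_i-\delta_i}}
{\prod_e s_e!\binom{x+b_e}{s_e}}.
\end{equation}

Set $A_e=s_e-1-b_e$, so that $b_i=s_i-A_i-\delta_i$. In
$T_{\mathbf{b},\mathbf{R}}$, the factor of the edge $e$ has simple zeros at
the integers of $[-b_e,A_e]$ and no others. The factor of the vertex $i$
vanishes at the integers of $[-b_i,A_i+R_i-1]$, and this interval contains
$[-b_e,A_e]$ for every $e\ni i$. Suppose that exactly $j\ge1$ edge factors
vanish at some point. These $j$ edges form a forest, so they have at least
$j+1$ endpoints, and the factors of all those endpoints vanish there too.
Hence $T_{\mathbf{b},\mathbf{R}}$ is a polynomial, and it vanishes at every
zero of the displayed denominator.

Now let $K\ge1$ be an integer. If $A_e\ge K$ for some $e$, we have just
shown that $T_{\mathbf{b},\mathbf{R}}(K)=0$. Otherwise we may evaluate
factor by factor:
\[
s_e!\binom{K+b_e}{s_e}=\frac{(K+s_e-A_e-1)!}{(K-A_e-1)!},
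\qquad
\binom{K+b_i}{R_i+s_i-\delta_i}
=\frac{(K+s_i-A_i-\delta_i)!}{(K-R_i-A_i)!\,(R_i+s_i-\delta_i)!}.
\]
Comparing with the definition of $v_{n,K;\mathbf{R}}^{(\mathbf{s})}$, we
find that for all $K\ge1$,
\[
v_{n,K;\mathbf{R}}^{(\mathbf{s})}
=\prod_{i=1}^n\frac{(R_i-1+s_i)!}{(R_i-1)!}
\sum_{\mathbf{b}}T_{\mathbf{b},\mathbf{R}}(K).
\]
The right side is a polynomial in $K$. Since $R_i-1=q_i-t_i$, substituting
this identity into \eqref{eq:series} at $x=K$ gives the formula of
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
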